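\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bal}{\boldsymbol\alpha}

\begin{document}

\title[The exceptions to a Hasse-type principle]{The exceptions to a Hasse-type principle for exponential diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bert\'ok and Hajdu conjectured that an exponential diophantine equation which is solvable modulo every integer has a solution in non-negative exponents. They proved that the exceptional right hand sides have density zero. We disprove the conjecture. We show that the number of exceptions up to $x$ can exceed any given power of $\log x$, but is always at most $(\log x)^{O(\log\log\log x)}$. We also prove that if the coefficients vary, then almost all \emph{locally solvable} equations are solvable, with a power saving. This last result holds for Skolem's conjecture, too.
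\end{abstract}

\maketitle

\section{Introduction}

We study the equation
\begin{equation}
\label{eq1}
a_1 b_{11}^{\alpha_{11}}\cdots b_{1\ell}^{\alpha_{1\ell}}+\dots+
a_k b_{k1}^{\alpha_{k1}}\cdots b_{k\ell}^{\alpha_{k\ell}}=c
\end{equation}
together with the congruences
\begin{equation}
\label{eq2}
a_1 b_{11}^{\alpha_{11}}\cdots b_{1\ell}^{\alpha_{1\ell}}+\dots+
a_k b_{k1}^{\alpha_{k1}}\cdots b_{k\ell}^{\alpha_{k\ell}}\equiv c\pmod m.
\end{equation}
Here the coefficients $a_i$ and the bases $b_{ij}$ are non-zero integers, $c$ is an integer, and the unknowns are the exponents. In examples we omit the bases equal to $1$.

Two local-global principles have been proposed for \eqref{eq1}. The first goes back to Skolem \cite{sk} (see also \cite{sch,bbl}), and the second is due to Bert\'ok and Hajdu \cite{bh}.

\medskip
\noindent{\bf Conjecture S.} If \eqref{eq2} is solvable in integer exponents for every $m$ coprime to the bases, then \eqref{eq1} is solvable in integer exponents.

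\medskip
\noindent{\bf Conjecture BH.} If \eqref{eq2} is solvable in non-negative exponents for every $m$, then \eqref{eq1} is solvable in non-negative exponents.

\medskip
The case $k=1$ was settled by Schinzel \cite{sch}. Bartolome, Bilu and Luca \cite{bbl} treated power sums whose bases generate a group of rank one. Special families of equations are dealt with in \cite{bht,lm} and in the papers cited there, and \cite{ba} contains recent work on recurrence sequences. For general equations, the main theorem of \cite{bh} says that if the left hand side of \eqref{eq1} is fixed, then the values $c$ violating Conjecture BH have density zero among those for which \eqref{eq1} is unsolvable. This was extended to number fields in \cite{bh2}. We know of no stronger general result, and Conjecture BH is still stated as open in \cite{lm}.

In this paper we show that Conjecture BH is false for all $k\geq2$ and $\ell\geq 1$. We replace the density statement of \cite{bh} by upper and lower bounds which differ only by a factor of order $\log\log\log x$ in the exponent of $\log x$. It is known that for recurrence sequences a local-global principle has to admit negative indices (cf.\ \cite{ba}). Our examples show that negative exponents matter also for \eqref{eq1}, although there the exponents are independent and the moduli may share factors with the bases.

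The theorem of \cite{bh} holds because almost no equation is solvable modulo every $m$. It gives no information on what proportion of the locally solvable equations is solvable. We prove that when the bases are fixed and the equations are ordered by the size of $a_1,\dots,a_k,c$, this proportion tends to $1$ for both conjectures.

As in \cite{ahl,ht,bh}, we use moduli with a small value of Carmichael's function, which come from \cite{apr,eps}. For the result on locally solvable equations we need such moduli composed of primes modulo which a given number is a power non-residue. We construct them by combining Kummer extensions, in the spirit of \cite{sch}, with a pigeonhole argument of the kind used in \cite{apr}.

\section{New results}

Fix the coefficients and the bases. As in \cite{bh}, let $H$ be the set of integers $c$ for which Conjecture BH fails, and put $H(x)=H\cap[-x,x]$. The theorem of \cite{bh} amounts to $\#H(x)=o(x)$. Our first result is a much smaller bound, which is uniform in the coefficients and the bases.

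\begin{theorem}
\label{thm1}
There are absolute constants $C_1$ and $x_0$ such that for every $x\geq x_0$ there is a modulus $m$, depending only on $x$, with the following property. For any left hand side of \eqref{eq1}, any interval of length $2x$ contains at most $(\log x)^{C_1k\ell\log\log\log x}$ integers $c$ for which \eqref{eq2} is solvable in non-negative exponents. In particular,
$$
\#H(x)\leq(\log x)^{C_1k\ell\log\log\log x}.
$$
\end{theorem}

The next theorem shows that $H$ need not be empty, or even finite.

\begin{theorem}
\label{thm2}
\hspace{1mm}
\begin{enumerate}
\item Conjecture BH fails for both of the equations
$$
6^{\alpha}-2\cdot12^{\beta}=0,\qquad 3^{\alpha}+5^{\beta}-15\cdot15^{\gamma}=1.
$$
\item For all $k\geq2$ and $\ell\geq1$ there is a left hand side of \eqref{eq1} such that
$$
\#H(x)\gg(\log x)^{(k-2)\ell}\qquad(x\to\infty).
$$
\end{enumerate}
\end{theorem}

We shall see in Theorem \ref{thm5} that the exponent $(k-2)\ell$ is best possible, unless Conjecture S is false.

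Now we fix only the bases, and write $\ba=(a_1,\dots,a_k)$. Among the pairs $(\ba,c)$ with $0<|a_i|\leq A$ $(i=1,\dots,k)$ and $|c|\leq x$, let $\mathcal E(A,x)$ be the set of those violating Conjecture BH, and $\mathcal E^*(A,x)$ the set of those violating Conjecture S.

\begin{theorem}
\label{thm3}
For any fixed bases there is a $\delta>0$ such that
$$
\#\mathcal E(A,A)+\#\mathcal E^*(A,A)\ll A^{k-\delta}.
$$
Hence for either conjecture, among the equations with $|a_i|,|c|\leq A$ which satisfy its hypothesis, the proportion satisfying its conclusion is $1-O(A^{-\delta})$. On the other hand, for every $k\geq2$ there are bases with $\#\mathcal E(A,A)\gg A^{k-1}$.
\end{theorem}

For Conjecture S we can say more under the Riemann hypothesis for Dedekind zeta functions (GRH). Then for almost all coefficients there is no exceptional $c$ at all, up to a bound far beyond any power of $A$.

\begin{theorem}
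\label{thm4}
Assume GRH. For any fixed bases and any $\varepsilon>0$ there is a $\kappa>0$ such that
$$
\#\mathcal E^*\big(A,\exp(A^{\kappa/\log\log A})\big)\ll A^{k-1+\varepsilon}.
$$
\end{theorem}

\noindent{\bf Remarks.} 1. A bound $\#\mathcal E^*(A,A)=o(A^{k-1})$, for some $k\geq 2$ and all bases, would already imply Conjecture S for $k=2$. This is shown at the end of the proof of Theorem \ref{thm3}.

2. Proofs of GRH have recently been announced; see \cite{erh}. We do not rely on them, and GRH is used only for Theorem \ref{thm4}.

3. We do not settle Conjecture S. Nor can we remove the factor $\log\log\log x$ from Theorem \ref{thm1} unconditionally, or close the gap between $A^{k-1}$ and $A^{k-\delta}$ in Theorem \ref{thm3}.

\section{Consequences for the explicit solution of exponential diophantine equations}

The strategy proposed in \cite{bh} proves a bound $\alpha_{ij}<\alpha_0$ by replacing $a_i$ with $a_ib_{ij}^{\alpha_0}$, and finding a modulus for which the new equation is unsolvable. This can fail even if \eqref{eq1} has only finitely many solutions. Indeed, the proof of Theorem \ref{thm2} shows that
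$$
3^\alpha+5^\beta-15^\gamma=1
$$
has only the solution $(0,0,0)$ in non-negative integers, while modulo any $m$ it has solutions in which all three exponents are arbitrarily large.

Under Conjecture S we can identify the cause of such failures.

\begin{theorem}
\label{thm5}
Assume Conjecture S, and let $k\geq2$. If $c\in H$ and $c\neq0$, then \eqref{eq1} has a solution in integer exponents for which a subsum of the left hand side vanishes. Consequently, for every left hand side,
$$
\#H(x)\ll(\log x)^{(k-2)\ell}.
$$
\end{theorem}

So for $c\neq 0$ it is natural to restrict Conjecture BH to equations having no solution with a vanishing subsum, \emph{negative exponents included}. This condition is not affected by replacing $a_i$ with $a_ib_{ij}^{\alpha_0}$.

\section{Proofs}

Throughout, $n=k\ell$ and $b=\prod_{i,j}|b_{ij}|$. We write $\Gamma_i$ for the subgroup of $\Q^*$ generated by $b_{i1},\dots,b_{i\ell}$, and $\bal=(\alpha_{ij})$ for the vector of exponents. The height of a rational number is the larger of the absolute values of its numerator and denominator.

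For Theorem \ref{thm1} we need a result of Adleman, Pomerance and Rumely.

\begin{lemma}
\label{lem1}
There is an absolute constant $C_0$ such that for every large $y$ there is a positive integer $N<(\log y)^{C_0\log\log\log y}$ for which the product of the primes $p$ with $p-1\mid N$ exceeds $y$.
\end{lemma}

\begin{proof}
See Theorem 3 of \cite{apr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We count residues as in \cite{ahl,ht,bh}, with a modulus larger than the interval. Apply Lemma \ref{lem1} with $y=2x$, and let $m$ be the product of the primes $p$ with $p-1\mid N$. Since $m$ is squarefree, for any integer $d$ and $u\geq1$ the residue of $d^u$ modulo $m$ depends only on $u$ modulo $N$. So the left hand side of \eqref{eq2} takes at most $(N+1)^n$ values modulo $m$. As $m>2x$, each residue class meets the interval at most once.
\end{proof}

For Theorems \ref{thm2} and \ref{thm5} we use a theorem of Evertse. Given a finite set $S$ of primes, let $[y]$ denote the largest positive divisor of the non-zero integer $y$ having no prime factor in $S$.

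\begin{lemma}
\label{lem2}
Let $y_0,\dots,y_t$ be non-zero integers with greatest common divisor $1$ and sum $0$, such that no proper subsum vanishes. Then
$$
\max_i|y_i|\ll_{S,t}([y_0]\cdots[y_t])^2.
$$
\end{lemma}

\begin{proof}
By Corollary 1 of \cite{ev}, only finitely many such tuples satisfy $[y_0]\cdots[y_t]\leq\max_i|y_i|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) If $6^\alpha=2\cdot12^\beta$, then $\alpha=\beta$ and $\alpha=2\beta+1$, whence $\alpha=\beta=-1$. On the other hand,
$$
6^{u-1}-2\cdot12^{u-1}=6^{u-1}(1-2^u)
$$
is divisible by $m$ whenever $u$ is a large multiple of $\varphi(m)$.

Similarly,
$$
3^u+5^u-15^u-1=-(3^u-1)(5^u-1)
$$
is divisible by $m$ whenever $\varphi(m)\mid u$, since every prime power is coprime to $3$ or to $5$. It remains to show that $3^\alpha+5^\beta=1+15^\gamma$ is impossible with $\alpha,\beta\geq0$ and $\gamma\geq1$. As $15^\gamma$ is not a prime power, we have $\alpha,\beta\geq1$. If $\alpha\geq\gamma$, then $5^\beta\equiv1\pmod{3^\gamma}$. Since $5$ is a primitive root modulo $3^\gamma$, we get $\beta\geq2\cdot3^{\gamma-1}\geq2\gamma$, and so $5^\beta>1+15^\gamma$, a contradiction. If $\alpha<\gamma$, then $5^\beta>15^\gamma-3^\gamma>5^\gamma$. Hence $5^\gamma$ divides $3^\alpha-1$, although $0<3^\alpha-1<5^\gamma$.

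(2) By part (1) we may assume that $k\geq3$. Take pairwise disjoint sets $S_3,\dots,S_k$, each consisting of $\ell$ primes greater than $3$. Let $U_i$ be the set of positive integers composed of primes of $S_i$. The equation
\begin{equation}
\label{eq3}
6^\alpha-2\cdot12^\beta+u_3'+\dots+u_k'=c\qquad(u_i'\in U_i)
\end{equation}
is of type \eqref{eq1}. Put $S=\{2,3\}\cup S_3\cup\dots\cup S_k$. By Lemma \ref{lem2} there is a constant $B$ with the following property: if a minimal vanishing sum of at most $2k$ integers composed of primes of $S$ has greatest common divisor $1$, then its terms are at most $B$ in absolute value.

Choose $u_i\in U_i$ with $B<u_i\leq x/k$ $(i=3,\dots,k)$, and set $c=u_3+\dots+u_k$. There are $\gg(\log x)^{(k-2)\ell}$ such choices. For each of them, \eqref{eq3} is solvable modulo every $m$ by part (1). Suppose that
$$
e(6^\alpha-2\cdot12^\beta)+u_3'+\dots+u_k'-u_3-\dots-u_k=0
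$$
with $e\in\{0,1\}$ and $u_i'\in U_i$. Split the non-zero terms into minimal vanishing subsums. As $u_i>B$, the terms of the subsum containing $-u_i$ have a common prime factor. This prime lies in $S_i$, so the subsum is $u_i'-u_i$. Thus $u_i'=u_i$ for all $i$. For $e=0$ this shows that different choices give different values of $c$. For $e=1$ it yields $6^\alpha=2\cdot12^\beta$, which is impossible. So all these values of $c$ belong to $H(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
We begin with an observation. Suppose that a non-zero integer $c$ is written as
\begin{equation}
\label{eq4}
c=\sum_{i\in I_0}a_i\eta_i,\qquad\eta_i\in\Gamma_i,\quad\text{with no vanishing subsum.}
\end{equation}
Let $S$ be the set of primes dividing $a_1\cdots a_kb$. Multiply $-c$ and the $a_i\eta_i$ by a common rational factor to get integers $y_0$ and $y_i$ $(i\in I_0)$ with greatest common divisor $1$. The factor is composed of primes of $S$, so $[y_0]\leq|c|$ and $[y_i]=1$. Since $\eta_i=-cy_i/(a_iy_0)$, Lemma \ref{lem2} shows that the $\eta_i$ have height $O(|c|^3)$.

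Now let $c\in H$, $c\neq0$. For $\nu\geq1$ let $\bal^{(\nu)}$ be a non-negative solution of \eqref{eq2} modulo $\nu!$, and let $g_1^{(\nu)},\dots,g_k^{(\nu)}$ be the corresponding power products. After passing to a subsequence and renumbering, we may assume that each exponent is either constant or strictly increasing in $\nu$, and that $\bal^{(\mu)}\equiv\bal^{(\nu)}\pmod{\nu!}$ for $\mu\geq\nu$. Some increasing exponent belongs to a base different from $\pm1$, since otherwise $\sum a_ig_i^{(\nu)}$ would be bounded, and hence equal to $c$ for large $\nu$. Let $p$ be a prime factor of such a base. Let $I\neq\emptyset$ be the set of those $i$ for which some $b_{ij}$ divisible by $p$ has an increasing exponent.

For fixed $\nu$, modify \eqref{eq1} as follows. Replace $a_i$ by $a_ig_i^{(\nu)}$, and replace $b_{ij}$ by $b_{ij}^{\nu!}$ if its exponent is increasing, and by $1$ otherwise. The vectors $\bal^{(\mu)}$ $(\mu\geq\nu)$ show that the new equation is solvable modulo every $m$. So Conjecture S provides $\eta_i^{(\nu)}\in\Gamma_i$ with $\sum a_i\eta_i^{(\nu)}=c$, such that for $i\notin I$ the quotient $\eta_i^{(\nu)}/g_i^{(\nu)}$ is the $\nu!$-th power of a $p$-adic unit.

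Suppose that none of these sums has a vanishing subsum. By the observation, the same vector $(\eta_1,\dots,\eta_k)$ occurs for infinitely many $\nu$. Along these $\nu$ we have, $p$-adically, $g_i^{(\nu)}\to\eta_i$ for $i\notin I$ and $g_i^{(\nu)}\to0$ for $i\in I$. Hence $c=\sum_{i\notin I}a_i\eta_i$, that is, $\sum_{i\in I}a_i\eta_i=0$. This contradiction proves the first statement.

A vanishing subsum has at least two terms. Deleting a maximal one, we see that every non-zero $c\in H(x)$ has the form \eqref{eq4} with $\#I_0\leq k-2$. As $\Gamma_i$ has rank at most $\ell$, it has $O((\log x)^\ell)$ elements of height $O(x^3)$. The second statement follows.
\end{proof}

We turn to Theorems \ref{thm3} and \ref{thm4}. Let $K\neq\Q$ be a number field, and $L/K$ an abelian extension with group $G$. Let $F$ be the largest norm of the conductor of a character of $G$. For $\sigma\in G$, write $\pi_\sigma(X)$ for the number of prime ideals of $K$ of norm at most $X$ which are unramified in $L$ and have Frobenius element $\sigma$.

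\begin{lemma}
\label{lem3}
\hspace{1mm}
\begin{enumerate}
\item There is a constant $C(K)$ such that for $X\geq(2F)^{C(K)}$ we have
$$
\pi_\sigma(X)\geq\frac{\Li(X)-\chi_1(\sigma)\Li(X^{\beta_1})}{2\,\#G}.
$$
Here $\beta_1<1$ is the possible exceptional real zero, belonging to the $L$-function of a real character $\chi_1$ of $G$. If there is no such zero, then the term involving it is omitted.
\item Under GRH, for $X\geq2$ we have
$$
\pi_\sigma(X)=\frac{\Li(X)}{\#G}+O_K\big(\#G\cdot\sqrt X\log(FX)\big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Theorem 1.4 of Thorner and Zaman \cite{tz}, where the relative error is at most $1/2$ if $C(K)$ is large. Part (2) follows from Theorem 1.1 of Lagarias and Odlyzko \cite{lo}, since the discriminants satisfy $\log |D_L|\leq\#G\cdot\log(|D_K|F)$.
\end{proof}

The next lemma provides the moduli mentioned in the Introduction.

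\begin{lemma}
\label{lem4}
Let $q$ be a prime and $R\geq4$ an integer. There are constants $C_2=C_2(q)\geq10$ and $X_0=X_0(q,R)$ with the following property. Let $J\geq1$ and $W\geq3$ be integers, and put $Q=q^{J+2}$. Let $w\in\Q^*$ be composed of primes dividing $W$, and suppose that $w$ is not a $q^J$-th power in $\Q$. Let $X\geq X_0$, and assume that
\begin{equation}
\label{eq5}
X\geq(QW)^{C_2},\quad\text{or that GRH holds and}\quad X\geq(Q\log W)^{C_2}.
\end{equation}
Then there are distinct primes $r_1,\dots,r_R\in(\sqrt X,X]$, not dividing $W$, such that $w$ is not a $Q$-th power modulo any of them, and
$$
\lcm(r_1-1,\dots,r_R-1)\leq X^2.
$$
\end{lemma}

\begin{proof}
In this proof the implied constants may depend on $q$. Note that $Q$ and $\log W$ are at most $X^{1/10}$. Call a prime $r\in(\sqrt X,X]$ \emph{good} if $r\nmid W$ and $w$ is not a $Q$-th power modulo $r$. First we show that for some divisor $Q_1$ of $Q$,
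\begin{equation}
\label{eq6}
\#\{r\ \text{good}:\ r\equiv1\ (\mathrm{mod}\ Q_1)\}\gg\frac X{Q_1\log X}.
\end{equation}

If $|w|$ is a $q^J$-th power, then $q=2$ and $-w$ is a square. So $w$ is a quadratic non-residue modulo every prime $r\equiv3\pmod4$ not dividing $W$, and \eqref{eq6} holds with $Q_1=2$.

Otherwise $|w|=u^{q^j}$, where $0\leq j<J$ and $u$ is a positive rational number which is not a $q$-th power. Reduce the exponents in the factorization of $u$ modulo $q^2$. We get a positive integer $v\leq W^{q^2}$, not a $q$-th power, such that $u/v$ is a $q^2$-th power. Let $r\equiv1\pmod Q$ be a prime not dividing $W$. Then $-1$ is a $q^{J+1}$-th power modulo $r$. So if $w$ is a $Q$-th power modulo $r$, then $u^{q^j}$ is a $q^{J+1}$-th power modulo $r$. Taking indices with respect to a primitive root, we see that then $u$ and $v$ are $q^2$-th powers modulo $r$. Thus it suffices to count the primes $r\equiv1\pmod Q$ modulo which $v$ is not a $q^2$-th power.

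Put
$$
K=\Q(\zeta_{q^2}),\qquad K'=\Q(\zeta_Q),\qquad L=K'(v^{1/q^2}).
$$
The extension $L/K$ is abelian, and its group $G$ has at most $Q$ elements. Every character of $G$ is the product of a character of $\Gal(K'/K)$ and one of $\Gal(K(v^{1/q^2})/K)$. The conductor of the former divides $Q$, and that of the latter divides the discriminant of the polynomial $T^{q^2}-v$. Hence $F\leq(QW)^{O(1)}$. By Capelli's theorem this polynomial is irreducible over $\Q$. It has both real and non-real roots, so its roots do not lie in any abelian number field. Therefore $G_0=\Gal(L/K')$ is non-trivial.

We claim that $\pi_\sigma(X)\gg X/(Q\log X)$ for some $\sigma\in G_0\setminus\{1\}$. Under the second alternative in \eqref{eq5} this follows from Lemma \ref{lem3}(2), for any $\sigma$. Under the first one, Lemma \ref{lem3}(1) applies if $C_2$ is large, and we only have to deal with a possible exceptional zero. If $\chi_1$ is non-trivial on $G_0$, then we take $\sigma\in G_0$ with $\chi_1(\sigma)=-1$. Otherwise $\chi_1$ is a real character of the cyclic $q$-group $\Gal(K'/K)$. Then it is either trivial, or $q=2$ and it is the character of $\Q(\zeta_8)/\Q(\zeta_4)$. So $\beta_1$ is bounded away from $1$ in terms of $q$, and any $\sigma$ will do. This proves the claim.

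From the prime ideals counted by $\pi_\sigma(X)$, discard those which have degree greater than $1$, have norm at most $\sqrt X$, or divide $qW$. Their number is $O(\sqrt X)$. Let $\mathfrak r$ be one of the others, of norm $r$. As $\sigma$ fixes $\zeta_Q$, we have $r\equiv1\pmod Q$. If $v$ were a $q^2$-th power modulo $r$, then $\mathfrak r$ would split completely in $K(v^{1/q^2})$, giving $\sigma=1$. So $r$ is good. Since at most $q^2$ prime ideals of $K$ lie above $r$, we obtain \eqref{eq6} with $Q_1=Q$.

Now put $D=(\log X)^2$ and $Z=X^{1/R}$. Suppose that $r=1+Q_1y$ is good and $y$ has no prime factor in $(D,Z]$. Then $y\leq X/Q_1$ avoids one residue class modulo each prime $s\leq D$ with $s\neq q$, and two classes modulo each prime $s\in(D,Z]$. By Brun's sieve (\cite{hr}, Theorem 2.2), the number of such $y$ is
$$
\ll\frac X{Q_1}\prod_{s\leq D}\Big(1-\frac1s\Big)\prod_{D<s\leq Z}\Big(1-\frac2s\Big)
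\ll\frac{R^2X\log\log X}{Q_1(\log X)^2}.
$$
So for large $X$, at least half of the primes in \eqref{eq6} can be written as $r=1+Q_1ds$, with a prime $s\in(D,Z]$ and a positive integer $d\leq X/(Q_1D)$. Some value of $d$ occurs for $\gg D/\log X=\log X$ of them, hence for at least $R$ of them. For these primes $r_1,\dots,r_R$ we have
$$
\lcm(r_1-1,\dots,r_R-1)\leq Q_1dZ^R\leq X^2.\qedhere
$$
\end{proof}

From now on the implied constants may depend on $k$, $\ell$ and the bases.

\begin{lemma}
\label{lem5}
Let $\eta\in\Q^*\setminus\Gamma_i$ have height at most $h$. Then there are a prime $q\ll1$ and an integer $J\geq1$ with $q^J\ll\log 2h$, such that $g/\eta$ is not a $q^J$-th power in $\Q$ for any $g\in\Gamma_i$.
\end{lemma}

\begin{proof}
Let $U$ be the group generated by $-1$ and the primes dividing $b$. Then $\Q^*/\Gamma_i$ is the direct sum of $U/\Gamma_i$ and the free abelian group on the other primes. Fixing a decomposition of the finitely generated group $U/\Gamma_i$, we write $\Q^*/\Gamma_i$ as the direct sum of a finite group $T$ and copies of $\mathbb Z$. The $\mathbb Z$-coordinates of $\eta$ are $O(\log2h)$. If one of them is non-zero, let $q^J$ be the least power of $2$ exceeding its absolute value. Otherwise $\eta$ has a non-trivial component in some Sylow subgroup of $T$, and we let $q^J$ be the order of this subgroup. In both cases $\eta$ is not a $q^J$-th power in $\Q^*/\Gamma_i$.
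\end{proof}

We now fix the setting for the rest of the paper. Let $A$ be large, let $x\geq A$, and let $\mathcal F$ be one of $\mathcal E(A,x)$ and $\mathcal E^*(A,x)$. Take an integer $Y$ which is sufficiently large in terms of $A$, $x$ and the fixed parameters. In the first case put $M=Y!$. In the second case let $M$ be the largest divisor of $Y!$ coprime to $b$. For each $(\ba,c)\in\mathcal F$ fix a solution $\bal$ of \eqref{eq2} modulo $M$, non-negative in the first case, and put $g_i=\prod_jb_{ij}^{\alpha_{ij}}$. Thus
\begin{equation}
\label{eq7}
a_1g_1+\dots+a_kg_k\equiv c\pmod M.
\end{equation}
All moduli used below are bounded independently of $Y$, and in the second case they are coprime to $b$. So they divide $M$.

\begin{lemma}
\label{lem6}
The set $\mathcal F$ can be split into at most $(\log x)^{O(\log\log\log x)}$ classes, such that each class $\mathcal C$ is of one of the following two kinds.
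\begin{enumerate}
\item We have $\#\mathcal C\leq(2A+1)^{k-1}$.
\item There are non-zero integers $h_0,\dots,h_k$ with greatest common divisor $1$ and with $h:=\max|h_i|\leq k!\,x^k$, such that with $\eta_i=h_i/h_0$,
\begin{equation}
\label{eq8}
a_1\eta_1+\dots+a_k\eta_k=c\qquad\text{for all }(\ba,c)\in\mathcal C.
\end{equation}
Moreover, if $x=A$, then $\#\mathcal C\ll A^k/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem1} with $y=b(k+1)!A^kx$. Let $m$ be the product of the primes $p\nmid b$ with $p-1\mid N$, so that $m>(k+1)!A^kx$. Split $\mathcal F$ into at most $N^n$ classes according to $\bal$ modulo $N$. On a class $\mathcal C$, the residues of $g_1,\dots,g_k$ modulo $m$ are constant and invertible. In particular, by \eqref{eq7} and $m>2x$, the vector $\ba$ determines $c$. So if the vectors $\ba$ occurring in $\mathcal C$ do not span $\Q^k$, then $\mathcal C$ is of the first kind.

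Otherwise choose $k$ members of $\mathcal C$ with linearly independent vectors $\ba$. Cramer's rule applied to their congruences \eqref{eq7} gives integers $\Delta,\Delta_1,\dots,\Delta_k$ with
$$
\Delta g_i\equiv\Delta_i\pmod m,\qquad0<|\Delta|\leq k!A^k,\qquad|\Delta_i|\leq k!A^{k-1}x.
$$
As $g_i$ is invertible and $m\nmid\Delta$, we have $\Delta_i\neq0$. For any $(\ba,c)\in\mathcal C$, the integer $\Delta c-\sum a_i\Delta_i$ is divisible by $m$ and has absolute value at most $(k+1)!A^kx$. Hence it is zero. Dividing $\Delta,\Delta_1,\dots,\Delta_k$ by their greatest common divisor, we obtain $h_0,\dots,h_k$ and \eqref{eq8}.

Finally, let $x=A$. The integer points of the hyperplane \eqref{eq8} form a lattice of rank $k$ and covolume $(h_0^2+\dots+h_k^2)^{1/2}\geq h$. This lattice contains $k$ independent vectors of length $O(A)$, so it has a fundamental domain within distance $O(A)$ of the origin. The translates of this domain by the members of $\mathcal C$ are disjoint and lie in a $k$-dimensional ball of radius $O(A)$. Thus $\#\mathcal C\ll A^k/h$.
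\end{proof}

\begin{lemma}
\label{lem7}
Fix $\theta\in(0,1)$ and a prime $q$, and let $A$ be large in terms of them. Let $\mathcal C$ be a class of the second kind and $J\geq 1$. Suppose that \eqref{eq5} holds for
$$
X=A^\theta,\qquad Q=q^{J+2},\qquad W=3b|h_0\cdots h_k|.
$$
Then the number of members of $\mathcal C$ for which some $g_i/\eta_i$ is not a $q^J$-th power in $\Q$ is $O(A^{k-1+3n\theta})$.
\end{lemma}

\begin{proof}
Split these members into at most $Q^n$ parts according to $\bal$ modulo $Q$. In a non-empty part choose a member and an index $i$ such that $w=g_i/\eta_i$ is not a $q^J$-th power. Apply Lemma \ref{lem4} to $w$ with $R=\lceil4/\theta\rceil$, and put $P=r_1\cdots r_R$. Then $P>X^{R/2}>2A$, and $P$ is coprime to $W$. For every member of the part, $g_i/\eta_i$ equals $w$ times the $Q$-th power of an element of $\Gamma_i$. So it is not congruent to $1$ modulo any $r_t$. In other words, $g_i-\eta_i$ is invertible modulo $P$.

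Split the part further into at most $X^{2n}$ pieces according to $\bal$ modulo $\lcm(r_1-1,\dots,r_R-1)$. On each piece, $g_1,\dots,g_k$ are constant modulo $P$. By \eqref{eq7} and \eqref{eq8},
$$
a_1(g_1-\eta_1)+\dots+a_k(g_k-\eta_k)\equiv0\pmod P.
$$
Hence $a_i$ is determined by the other coefficients, and then $c$ is determined by \eqref{eq8}. So there are at most $(QX^2)^n(2A+1)^{k-1}$ members in question. Since $Q\leq X$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $x=A$ and $\theta=1/(6n)$, so that the bound in Lemma \ref{lem7} is $O(A^{k-1/2})$. Let $\rho\in(0,1/2)$ be sufficiently small in terms of $k$, $\ell$ and the bases. We show that every class in Lemma \ref{lem6} has $O(A^{k-\rho})$ members. As there are $A^{o(1)}$ classes, this gives the upper bound with $\delta=\rho/2$. By Lemma \ref{lem6} we only need to consider a non-empty class $\mathcal C$ of the second kind with $h\leq A^\rho$. Then $W\ll A^{(k+1)\rho}$.

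First let $\mathcal F=\mathcal E^*(A,A)$. For the members of $\mathcal C$, equation \eqref{eq1} has no solution in integer exponents. So \eqref{eq8} shows that $\eta_i\notin\Gamma_i$ for some $i$. Take $q$ and $J$ from Lemma \ref{lem5}. Then $Q\ll\log A$, so the first alternative in \eqref{eq5} holds if $\rho$ is small. Now Lemma \ref{lem7} counts all members of $\mathcal C$, and we get $\#\mathcal C\ll A^{k-1/2}$.

Next let $\mathcal F=\mathcal E(A,A)$, and put $J=\lceil2\rho\log A/\log2\rceil$. Every member of $\mathcal C$ has an exponent $\alpha_{ij}\geq J$ with $|b_{ij}|>1$. Indeed, otherwise $|\sum a_ig_i-c|\leq kAb^J+A<M$, and \eqref{eq7} would be an equality. Hence $p^J\mid g_i$ for some prime $p\mid b$ and some $i$. There are $O(1)$ pairs $(p,i)$, so we may fix one and count the members belonging to it. We have
$$
A^{2\rho}\leq p^J\ll A^{2\rho\log p/\log2}.
$$
Thus for small $\rho$, Lemma \ref{lem7} applies with $q=p$, by the first alternative in \eqref{eq5}. So apart from $O(A^{k-1/2})$ members, we have
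$$
h_0g_j=h_jz_j^{p^J}\qquad(j=1,\dots,k)
$$
with some $z_j\in\Q^*$.

As $g_j$ is an integer and $|h_j|\leq A^\rho<p^J$, the $p$-adic valuations satisfy $p^Jv_p(z_j)\geq-v_p(h_j)>-p^J$. Hence $z_j$ is $p$-integral. The residue of $z_j^{p^J}$ modulo $p^J$ depends only on $z_j$ modulo $p$. So the remaining members fall into at most $p^k$ parts, on each of which $h_0g_1,\dots,h_0g_k$ are constant modulo $p^J$. By \eqref{eq7} and \eqref{eq8},
$$
a_1(h_0g_1-h_1)+\dots+a_k(h_0g_k-h_k)\equiv0\pmod{p^J}.
$$
Since $p^J\mid g_i$, the coefficient of $a_i$ is congruent to $-h_i$, and $0<|h_i|\leq A^\rho$. Therefore on each part the other coefficients determine $a_i$ modulo $p^J/\gcd(p^J,h_i)$, which is at least $A^\rho$. By \eqref{eq8}, each part has $O(A^{k-\rho})$ members. This completes the proof of the upper bound.

There are $\gg A^k$ pairs $(\ba,c)$ in our range with $a_1+\dots+a_k=c$. For them \eqref{eq1} is solvable with all exponents zero, so they satisfy the hypotheses of both conjectures. The statement on proportions follows.

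Finally, let $k\geq 2$. Take $b_{11}=6$, $b_{21}=12$, and let all other bases be $1$. By Theorem \ref{thm2}(1), for all positive integers $u,a_3,\dots,a_k\leq A/k$ the pair
$$
\ba=(u,-2u,a_3,\dots,a_k),\qquad c=a_3+\dots+a_k
$$
belongs to $\mathcal E(A,A)$. Thus $\#\mathcal E(A,A)\gg A^{k-1}$. In the same way, if Conjecture S failed for some equation with $k=2$, then multiplying it by $u$ and adding $a_3+\dots+a_k$ to both sides would give $\#\mathcal E^*(A,A)\gg A^{k-1}$. This justifies Remark 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We may assume that $\varepsilon<1$. Put
$$
x=\exp(A^{\kappa/\log\log A}),\qquad\mathcal F=\mathcal E^*(A,x),\qquad\theta=\varepsilon/(6n).
$$
For large $A$ we have $x\geq A$, and Lemma \ref{lem6} gives at most $A^{O(\kappa)}$ classes. Choose $\kappa$ so that this number is at most $A^{\varepsilon/2}$.

Let $\mathcal C$ be a non-empty class of the second kind. As before, $\eta_i\notin\Gamma_i$ for some $i$, and we take $q$ and $J$ from Lemma \ref{lem5}. Since $h\leq k!\,x^k$, both $Q$ and $\log W$ are $O(\log x)$, and $\log x=A^{o(1)}$. So the second alternative in \eqref{eq5} holds for large $A$. Lemma \ref{lem7} counts all members of $\mathcal C$, whence $\#\mathcal C\ll A^{k-1+\varepsilon/2}$. Classes of the first kind satisfy the same bound. Summing over the classes, we obtain the theorem.
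\end{proof}

\medskip
\noindent{\bf Note.} The second example in Theorem \ref{thm2}(1) belongs to the family $1+(pq)^\gamma=p^\alpha+q^\beta$, which Brenner and Foster \cite{bf} had already singled out as resisting the congruence method.

\end{document}
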